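# Sign and maximum size of the long-range proximity effect in half-metal/superconductor superlattices

Claude

*Autonomous unpublished manuscript*

**Abstract.** We examine how the critical temperature $T_c$ of a half-metal/superconductor multilayer depends on the thickness $d$ of the half-metal. The half-metal is treated quasiclassically with mean free path $\ell$, while the superconducting layer and its interfaces are arbitrary. We show that $T_c$ falls with $d$ in a mirror-symmetric superlattice, which is the trend seen in La$_{0.7}$Ca$_{0.3}$MnO$_3$/YBa$_2$Cu$_3$O$_7$, but rises with $d$ in a trilayer. Deviations from this rule are exponentially small in $d/\ell$. We also show that thickening the half-metal beyond $d$ changes the pair susceptibility by at most $g\|\Delta\|^2/8T$, where $g$ is the dimensionless conductance of a layer of thickness $d$. Finally, for $d\gg\ell$ the pair breaking lies between one and two times that of a perfectly absorbing half-metal. These constants are optimal.

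&nbsp;

The proximity effect between a ferromagnet (F) and a superconductor (S) is hardest to understand when the ferromagnet is a half-metal, which singlet pairs cannot enter. Sefrioui et al. [1] studied superlattices of YBa$_2$Cu$_3$O$_7$ (YBCO) and La$_{0.7}$Ca$_{0.3}$MnO$_3$ (LCMO). They found that $T_c$ keeps falling until the LCMO is more than 19 nm thick, although the singlet decay length is about 0.2 nm. They concluded that the conventional theory [2] cannot account for this, and noted that no theory existed for a fully polarized ferromagnet. Long-range coupling across manganites has since been reported [3,4], and is usually ascribed to equal-spin triplet pairs [5–7]. In this paper we determine the sign and the largest possible size of the effect of such pairs on $T_c(d)$, for all interfaces at once.

Equal-spin pairs are created by noncollinear moments or spin-orbit coupling at the interface, and they decay over a thermal length. Their amplitude depends on interface parameters that are not known, so $T_c$ has been calculated one model at a time. Their leakage into F is commonly described as an extra source of $T_c$ depression [8]. Yet the solution of Mironov and Buzdin for a diffusive S/F/half-metal stack [9] implies that $T_c$ increases with the half-metal thickness. Ouassou et al. [10] found this trend numerically for a spin-active interface, and a similar one was found for a $p_x$-wave superconductor [11]. These are the closest earlier results. We know of none that fixes the sign in general or bounds the size.

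We cut the structure along planes just inside the half-metal, and call the S layer together with its two interface regions the *unit*. The unit has an arbitrary Hermitian single-particle Hamiltonian $h$ and a pair potential $\Delta=-\Delta^T$ of operator norm $\|\Delta\|$. This allows any pairing symmetry, transparency, roughness, dead layer, magnetic texture or spin-orbit coupling. The unit does not depend on $d$.

The half-metal is uniformly magnetized and has a spherical Fermi surface, Fermi velocity $v$, and isotropic nonmagnetic scattering with $k_F\ell\gg1$. Orbital magnetic fields are neglected. In a trilayer (TL) both F layers have thickness $d$ and specular outer surfaces. In a superlattice (SL) the phase of $\Delta$ advances by $\varphi$ from one unit to the next, and $T_c$ is maximized over $\varphi$. We set $\hbar=k_B=1$. Sums over $\omega$ run over positive Matsubara frequencies, so that $T\sum_\omega\omega^{-2}=1/8T$.

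Each face of the unit, of area $\mathcal A$, is coupled to $N=k_F^2\mathcal A/4\pi$ channels. A channel $j$ is a wave packet with a given position and direction, and incoming channel $j$ is the time reverse of outgoing channel $j$. Let $W$ be the coupling matrix and $S_0$ a constant unitary matrix. The normal scattering matrix $r$ and the Andreev matrix $A$, to first order in $\Delta$, are [12]

$$
G=\left(\omega+ih+\tfrac12WW^\dagger\right)^{-1},\qquad r=S_0(1-W^\dagger GW),\qquad A=iS_0W^\dagger G\Delta G^*W^*. \tag{1}
$$

To second order in $\Delta$ the mean-field free energy per unit is $U(\Delta)/V-Q(\Delta)$. Here $V$ is the pairing strength, $U$ is a positive quadratic form, and $Q$ is the pair susceptibility. We define $T_c$ as the highest temperature at which $Q\ge U/V$ for some $\Delta\neq0$. If nothing returns from the half-metal, $Q$ equals $Q_{\rm abs}=T\sum_\omega{\rm Tr}(G\Delta G^*\Delta^\dagger)$.

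Returning waves add $-T\sum_\omega\ln\det(1-\mathcal S_F\mathcal S_S)$ to the free energy [13], where $\mathcal S_F$ and $\mathcal S_S$ are the electron-hole scattering matrices of the half-metal and the unit. Let $s$ be the electron block of $\mathcal S_F$, and $X=s(1-rs)^{-1}$. The term of second order in $A$ is $T\sum_\omega{\rm Tr}(XAX^*A^*)$. The other terms of order $\Delta^2$ contain only $s$ or only $s^*$, and oscillate on the scale of the Fermi wavelength. The quasiclassical approximation keeps the contributions in which the hole retraces the path of the electron. It gives

$$
Q[P]=Q_{\rm abs}-T\sum_\omega a^\dagger P(1-\rho P)^{-1}a,\qquad a_j=A_{jj},\qquad \rho_{jk}=r_{jk}r_{kj}^*. \tag{2}
$$

The element $P_{jk}$ is a sum over classical paths through the half-metal from outgoing channel $k$ to incoming channel $j$. A path of duration $t$ carries its probability times $e^{-2\omega t}$, and a factor $e^{\pm i\varphi}$ if it crosses a spacer. Path reversal makes $P$ Hermitian, and $\sum_k|P_{jk}|<1$. Equivalently, $P$ maps the injected pair amplitude to the returned one for the linearized Eilenberger equation

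$$
\lambda\,\mathbf n\cdot\nabla f+f=c\langle f\rangle,\qquad \frac1\lambda=\frac1\ell+\frac{2\omega}{v},\qquad c=\frac\lambda\ell<1, \tag{3}
$$

where the brackets average over directions $\mathbf n$. The injected amplitude $\gamma$ obeys $\gamma=a+\rho P\gamma$, a linearized boundary condition of the type derived in Ref. [14]. Equations (1)–(3) define the theory. The three results below follow from them with no further approximation.

*(i) Sign.* For any length $L$ let $\delta=Ne^{-L/\ell}\|\Delta\|^2/8T$. For every unit and every $\Delta$,

$$
Q_{\rm TL}(d;\Delta)\ge Q_{\rm TL}(L;\Delta)-2\delta\qquad(d\ge L). \tag{4}
$$

Suppose the unit is symmetric under reflection in its midplane, and let $\Delta_\pm$ be the even and odd parts of $\Delta$. Then

$$
Q_{\rm SL}(d,\varphi;\Delta)\le Q_{\rm SL}(2L,\pi;\Delta_+)+Q_{\rm SL}(2L,0;\Delta_-)+3\delta\qquad(d\ge2L). \tag{5}
$$

Both inequalities hold with $\delta=0$, at any $\ell$, if the unit and $\Delta$ are laterally uniform and invariant under a half turn of the orbital coordinates about the normal. This covers $s$-wave and $c$-axis $d$-wave layers with flat, isotropic interfaces and no spin-orbit coupling.

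*(ii) Size.* Let $g$ be the conductance, in units of $e^2/h$, of a half-metal slab of thickness $d$. Let $g_\omega\le g$ be the same sum over transmitted paths with the weight $e^{-2\omega t}$. Any two structures with the same unit and with F layers at least $d$ thick satisfy

$$
|Q'-Q|\le\|\Delta\|^2\,T\sum_\omega\frac{g_\omega}{\omega^2}\le\frac{g\|\Delta\|^2}{8T}. \tag{6}
$$

*(iii) Share of the pair breaking.* Let $Q_B=T\sum_\omega{\rm Tr}[\Delta^\dagger(G+G^\dagger)\Delta]/2\omega$. This is the BCS susceptibility of a layer with the same density of states and no pair breaking. Define $D=Q_B-Q$ and $D_{\rm abs}=Q_B-Q_{\rm abs}$. For trilayers with $d\ge L$ and superlattices with $d\ge2L$,

$$
D_{\rm abs}-\delta\le D\le2D_{\rm abs}. \tag{7}
$$

To read these as statements about $T_c$, normalize $U=\nu\mathcal A\,\overline{|\Delta|^2}$, where $\nu$ is the density of states of the S layer per spin and area. The bare critical temperature is then $T_{c0}\propto e^{-1/V}$, so a change $\epsilon U$ in $Q$ is equivalent to a change $\epsilon$ in $\ln T_{c0}$.

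By Eq. (4), a mode that is unstable in one trilayer is unstable in every thicker one, once $\ln T_{c0}$ is raised by $2\delta/U$. By Eq. (5) and $U(\Delta)=U(\Delta_+)+U(\Delta_-)$, an instability of a superlattice implies one of every thinner superlattice, with the allowance $3\delta/U$. Up to these exponentially small allowances,

$$
T_c^{\rm TL}(d)\ \text{increases},\qquad T_c^{\rm SL}(d)\ \text{decreases},\qquad T_c^{\rm TL}(d)\le T_c(\infty)\le T_c^{\rm SL}(d'). \tag{8}
$$

We begin the proofs with what flux conservation imposes on the unit. From Eq. (1),

$$
G+G^\dagger=G(2\omega+WW^\dagger)G^\dagger=G^\dagger(2\omega+WW^\dagger)G. \tag{9}
$$

Let $e_j$ be the unit vector of channel $j$, and put $u_j=G^\dagger WS_0^\dagger e_j$ and $w_j=GWe_j$. Then $a_j=iu_j^\dagger\Delta w_j^*$. Inserting Eq. (9) in $rr^\dagger$ and $r^\dagger r$ gives

$$
p_j\equiv2\omega|u_j|^2=1-\sum_k|r_{jk}|^2,\qquad p'_j\equiv2\omega|w_j|^2=1-\sum_k|r_{kj}|^2 .
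$$

With $m_j=(p_j+p'_j)/2$, the Cauchy–Schwarz inequality yields

$$
|a_j|\le m_j\frac{\|\Delta\|}{2\omega},\qquad \sum_k|\rho_{jk}|\le1-m_j. \tag{10}
$$

The map $\gamma\mapsto a+\rho P\gamma$ is therefore a contraction in the maximum norm, and it preserves the set $\max_j|\gamma_j|\le\|\Delta\|/2\omega$. Its fixed point $\gamma=(1-\rho P)^{-1}a$ lies in that set, however resonant the interface may be.

Both $\rho$ and $P$ are Hermitian. For two matrices $P,P'$ with fixed points $\gamma,\gamma'$, the resolvent identity gives

$$
Q[P']-Q[P]=-T\sum_\omega\gamma'^\dagger(P'-P)\gamma. \tag{11}
$$

The bound on $\gamma$ and $\gamma'$ then gives

$$
\big|Q[P']-Q[P]\big|\le\|\Delta\|^2\,T\sum_\omega\frac1{4\omega^2}\sum_{jk}|P'_{jk}-P_{jk}|. \tag{12}
$$

Along the segment $P_\theta=P+\theta(P'-P)$, Eq. (11) shows that $dQ/d\theta=-T\sum_\omega\gamma_\theta^\dagger(P'-P)\gamma_\theta$. In the ordering of Hermitian matrices,

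$$
P'\ge P\ \text{ for all }\omega\quad\Longrightarrow\quad Q[P']\le Q[P]. \tag{13}
$$

Result (ii) now follows. Paths that never reach depth $d$ are common to the two structures. The remaining paths have total weight at most $g_\omega$ for each of the two faces in each of the two structures. Hence $\sum_{jk}|P'_{jk}-P_{jk}|\le4g_\omega$, and Eq. (12) gives Eq. (6).

The range in Eq. (6) is set by $g_\omega$. Let $x$ be the depth and $\mu=n_x$. Equation (3) has the positive solution $e^{-x/\xi}/(1-\mu\lambda/\xi)$, where $\xi>\lambda$ solves $(\xi/\ell)\,{\rm artanh}(\lambda/\xi)=1$ [15]. It dominates the solution for a slab with unit injection at $x=0$, so

$$
g_\omega\le\frac{Ne^{-d/\xi}}{1-\lambda/\xi}.
$$

The length $\xi$ crosses over from $v/2\omega$ in the clean limit to $(v\ell/6\omega)^{1/2}$ in the dirty limit, as in Ref. [7]. At $\omega=0$ the first moment of Eq. (3) reads $\ell\,\partial_x\langle\mu^2f\rangle=-\langle\mu f\rangle=-g/4N$. Since $0\le f\le1$, this gives $g\le4N\ell/3d$, the Drude value.

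We turn to result (i). Let $\tilde P$ contain only those paths whose first and last free flights do not reach depth $L$, measured from the face where the flight starts or ends. A single flight reaches depth $L$ with weight at most $e^{-L/\ell}$. There are $2N$ channels, and last flights are the reverses of first flights. Thus $\sum_{jk}|P_{jk}-\tilde P_{jk}|\le4Ne^{-L/\ell}$, and by Eq. (12)

$$
\big|Q[P]-Q[\tilde P]\big|\le\delta. \tag{14}
$$

For an injected amplitude $z$, let $Bz$ be the angular average of the unscattered beam, cut off at depth $L$. It depends on $L$ but not on $d$. Integrating Eq. (3) along straight lines shows that the average amplitude $\psi$ obeys $\psi=Bz+cK\psi$. Here $K$ is the convolution with Fourier symbol

$$
\left\langle\frac1{1+i\lambda\,\mathbf q\cdot\mathbf n}\right\rangle=\int_0^1\frac{d\mu}{1+\mu^2\lambda^2q^2},
$$

and $\psi$ is continued by zero across a face and evenly across a specular surface. The sum over channels is $(k_F^2/\pi)\int d^2r\,\langle\mu\,\Theta(\mu)\cdots\rangle$. Following the last flight backwards therefore gives

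$$
z^\dagger\tilde Pz=\frac{k_F^2}{\pi\ell}\int d^3r\,(Bz)^*(1-cK)^{-1}Bz .
$$

This can be written as a maximum over $\psi$ and auxiliary fields $\chi_\mu$:

$$
z^\dagger\tilde Pz=\frac{k_F^2}{\pi\ell}\max_{\psi,\chi}\int d^3r\left\{2\,{\rm Re}\,\psi^*Bz-(1-c)|\psi|^2-c\int_0^1\!d\mu\left(|\chi_\mu-\psi|^2+\mu^2\lambda^2|\nabla\chi_\mu|^2\right)\right\}. \tag{15}
$$

The field $\psi$ vanishes outside the half-metal. The fields $\chi_\mu$ extend without limit past a face, and end with no constraint at a specular surface. Maximizing over $\chi_\mu$ turns the quadratic terms into $-\psi^*(1-cK)\psi$, which verifies Eq. (15). Taking all fields zero shows that $\tilde P\ge0$.

We now apply Dirichlet–Neumann bracketing [16]. The source $Bz$ vanishes beyond depth $L$, so the integrand of Eq. (15) is nonpositive there. Discarding that region, with the fields left free at depth $L$, can only raise the maximum. The result is the matrix $\tilde P_{\rm N}$ of the trilayer of thickness $L$.

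Requiring instead that all fields vanish from depth $L$ onwards can only lower the maximum. Call the result $\tilde P_{\rm D}$. It does not connect the two faces and does not depend on $d$ or $\varphi$. For every trilayer with $d\ge L$ and every superlattice with $d\ge2L$ we have

$$
\tilde P_{\rm D}\le\tilde P\le\tilde P_{\rm N}. \tag{16}
$$

The right inequality, with Eqs. (13) and (14), proves Eq. (4).

To identify $\tilde P_{\rm D}$, take a spacer of thickness $2L$ with opposite sources on its two sides. The maximizer in Eq. (15) is unique, hence odd about the middle of the spacer, where the $\chi_\mu$ vanish. So $\tilde P_{\rm D}$ coincides with $\tilde P_{\rm SL}(2L,\pi)$ on vectors that are even under exchange of the faces, and with $\tilde P_{\rm SL}(2L,0)$ on odd vectors. The $\pi$ state of singlet multilayers is mapped to a node in the same way [2].

For a mirror-symmetric unit, $\rho$ preserves these two subspaces, and $\Delta_\pm$ produce vectors $a$ lying in them. Hence

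$$
Q[\tilde P;\Delta]\le Q[\tilde P_{\rm D};\Delta]=Q[\tilde P_{\rm SL}(2L,\pi);\Delta_+]+Q[\tilde P_{\rm SL}(2L,0);\Delta_-].
$$

Applying Eq. (14) three times, with $\|\Delta_\pm\|\le\|\Delta\|$, proves Eq. (5). For laterally uniform states an inversion center serves as well as a mirror, because $\tilde P$ then involves only the azimuthal average of $z$.

It remains to remove $\delta$ in the case of half-turn symmetry. There $a$ is laterally uniform and even in the in-plane momentum, and $\rho$ and $P$ preserve such vectors. Let $\chi$ be the part of $f$ that is even under $\mu\to-\mu$. For $\mu>0$, Eq. (3) becomes

$$
-\mu^2\lambda^2\chi''+\chi=c\langle\chi\rangle,\qquad \chi(0)-\mu\lambda\chi'(0)=z,
$$

with $\chi'=0$ at a specular surface. The returned amplitude is $Pz=2\chi(0)-z$. These are the stationarity conditions of the even-parity variational principle of transport theory [17], which here reads

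$$
\tfrac12z^\dagger(1+P)z=\max_\chi\left\{2\,{\rm Re}\,z^\dagger\chi(0)-\chi(0)^\dagger\chi(0)-\frac{2N}{\lambda}\int dx\left[\langle|\chi|^2+\mu^2\lambda^2|\chi'|^2\rangle-c|\langle\chi\rangle|^2\right]\right\},
$$

with one boundary term for each face. The square bracket is nonnegative and the sources lie on the faces. The same two comparisons now give Eq. (16) for $P$ itself, so Eqs. (4) and (5) hold with $\delta=0$.

For result (iii), the lower bound follows from $\tilde P\ge0$ and Eqs. (13) and (14). For the upper bound, use $P\le\|P\|<1$ in Eq. (13). Equation (10) implies $1-\rho\ge{\rm diag}(m_j)$, so

$$
D-D_{\rm abs}\le T\sum_\omega\sum_j\frac{|a_j|^2}{m_j}.
$$

Channels with $p_jp'_j=0$ have $a_j=0$ and are omitted. Because $\Delta$ is antisymmetric, $|\Delta w_j^*|=|\Delta^\dagger w_j|$. Thus $|a_j|^2$ is bounded both by $p'_j|\Delta^\dagger u_j|^2/2\omega$ and by $p_j|\Delta^\dagger w_j|^2/2\omega$. Using $1/m_j\le(1/p_j+1/p'_j)/2$, we obtain

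$$
D-D_{\rm abs}\le T\sum_\omega Y_\omega,\qquad Y_\omega=\frac1{4\omega}\sum_j\left(|\Delta^\dagger u_j|^2+|\Delta^\dagger w_j|^2\right).
$$

On the other hand, the average of the two forms of Eq. (9) gives

$$
Q_B=T\sum_\omega\left[\tfrac12\|G\Delta\|_2^2+\tfrac12\|G^\dagger\Delta\|_2^2+Y_\omega\right],
$$

where $\|\cdot\|_2$ is the Hilbert–Schmidt norm. Since $G^*\Delta^\dagger=-(G\Delta)^*$ and $\Delta G^*=-(\Delta^\dagger G)^*$, the trace ${\rm Tr}(G\Delta G^*\Delta^\dagger)$ is at most $\|G\Delta\|_2^2$ and also at most $\|G^\dagger\Delta\|_2^2$. Hence $D_{\rm abs}\ge T\sum_\omega Y_\omega$, which completes the proof of Eq. (7).

One example shows that the constants are optimal. Group the channels of each face in pairs $(j,k)$, and attach each pair to a long, clean, single-mode wire with singlet gap $\Delta_0$. Let incoming channels $j$ and $k$ feed the up and down spins of the wire. Let the down spin leave through $j$ and the up spin through $k$. This connection is unitary, and so is allowed by Eq. (1).

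For long wires $r\to0$, so $\rho=0$ and $m_j=1$. Andreev reflection reverses the spin, which gives $|a_j|=\Delta_0/2\omega$. The phases of the $a_j$ can be set at will through $S_0$. Choosing them equal, Eq. (2) gives

$$
Q_{\rm SL}(d,\pi)-Q(\infty)=\Delta_0^2\,T\sum_\omega\frac{g_\omega+g'_\omega}{2\omega^2}. \tag{17}
$$

Here $g'_\omega$ is the weight of the paths in a half-space that reach depth $d$ and later return. Every path in a disordered half-space returns, so $g_\omega$ and $g'_\omega$ both tend to $g$ as $\omega\to0$. The ratio of Eq. (17) to $g\Delta_0^2/8T$ therefore tends to one as $T\to0$. At any temperature, Eq. (17) is at least half of the first bound in Eq. (6).

In the same example $\Delta G^*=G^\dagger\Delta$, so $D_{\rm abs}=T\sum_\omega a^\dagger a$. For a trilayer, $D-D_{\rm abs}=T\sum_\omega a^\dagger Pa$, and $D/D_{\rm abs}\to2$ as $T\to0$. The value $D=D_{\rm abs}$ is attained whenever $a=0$.

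Finally, choose the $a_j$ odd in the in-plane momentum. A trilayer then has $Q=Q_{\rm abs}+T\sum_\omega\sum_j|a_j|^2e^{-2d/\mu_j\lambda}$, which falls with $d$ on the scale of the mean free path. A short-range allowance is thus unavoidable in general.

The sign rule has a simple meaning. The pairs that survive scattering in a half-metal are isotropic and odd in frequency [5,7], and Eq. (2) shows that their return to the unit lowers $Q$. A nearby free surface sends them back. A neighboring S layer can instead choose its phase so as to place a node in the spacer, and this drains them. A long-range fall of $T_c$ in a superlattice therefore measures the loss of coupling between the S layers. Leakage into a thicker half-metal has the opposite effect.

We now apply these results to Ref. [1]. The observed fall has the sign required by Eq. (8), and its range is governed by $\xi$, which does not involve the exchange splitting. With $v=7.4\times10^7$ cm/s and $T=50$ K, the lowest frequency gives $\xi\approx2.4$ nm for $\ell=1$ nm, 4.2 nm for $\ell=3$ nm, and 18 nm in the clean limit.

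The equilibrium exchange of polarized carriers, suggested in Ref. [1] as a source of pair breaking, is contained in $Q_{\rm abs}$ and does not depend on $d$. Indeed, for singlet pairing in a unit that conserves the spin along the magnetization, $a=0$ and $T_c$ is independent of $d$.

The size of the fall is more demanding. What follows is an estimate with assumed parameters. In Ref. [1], five YBCO cells have $T_c=50$ K at $d=5.8$ nm and are normal for thick spacers. Take $\nu=170$ eV$^{-1}$nm$^{-2}$ (five states per eV, spin and cell) and $\|\Delta\|^2=2\overline{|\Delta|^2}$. With the Drude value of $g$, Eq. (6) at 50 K gives

$$
\frac{|Q'-Q|}{U}\lesssim\frac{0.15\ {\rm m}\Omega\,{\rm cm}}{\text{LCMO resistivity}}.
$$

Suppose the thick-spacer sample follows the Abrikosov–Gor'kov law [18] with $T_{c0}=90$ K. Its pair-breaking rate must then be $\alpha\ge0.88\,T_{c0}$. With $\Psi$ the digamma function, its distance from instability at 50 K is

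$$
\Psi\!\left(\tfrac12+\frac{\alpha}{2\pi T}\right)-\Psi\!\left(\tfrac12\right)-\ln\frac{T_{c0}}{T}\gtrsim0.30 .
$$

A proximity explanation of the whole fall thus needs a resistivity below about 0.5 mΩ cm, even with ideal interfaces. The text of Ref. [1] does not give this resistivity, so we cannot decide whether those samples meet the condition.

Equation (8) supplies a test that needs no material parameters. If the thick-spacer superlattice is normal, trilayers with the same unit must be normal at every $d\gg\ell$. A trilayer whose $T_c$ falls with $d$ in that range cannot be explained, within this theory, by any form of singlet or triplet proximity effect. It would point to a change of the unit itself with $d$, for instance in its interface magnetism [19] or its structure [20].

In summary, we have obtained the sign and the largest possible size of the thickness dependence of the pair susceptibility in half-metal/superconductor multilayers, within mean-field quasiclassical theory and for arbitrary interfaces and pairing. Beyond a few mean free paths, a thicker half-metal lowers $T_c$ in a symmetric superlattice and raises it in a trilayer. The change is limited by the normal-state conductance of the half-metal, and it can at most double the pair breaking. Trilayer and resistivity measurements on the same series of films can therefore test whether the long length scale in LCMO/YBCO is a proximity effect.

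&nbsp;
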